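\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of dynamical restriction]{A short proof of dynamical restriction for Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nicola proved that, away from exceptional times, Schr\"odinger propagators map $L^p$ into $(\cF L^p)_{\rm loc}$ for $1\leq p\leq 2$, and therefore inherit the restriction estimates of the Fourier transform. His results cover smooth Hamiltonians of at most quadratic growth and a class of Hamiltonians with a rough term in the Sj\"ostrand class. We give one short proof for both classes, with the same hypotheses and the same blow-up rate. We use the cutoff as the window of a short-time Fourier transform and apply Gronwall's inequality to a single scalar quantity. No almost diagonalization theorem, Wiener amalgam space, algebra of pseudodifferential operators or Dyson series is needed.
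\end{abstract}

\subjclass[2020]{35Q41, 42B10, 35S10}
\keywords{Restriction estimates, Schr\"odinger equation, short-time Fourier transform, Sj\"ostrand class}
\maketitle

\section{Introduction and discussion of the main results}

At any time $t\neq0$ the free Schr\"odinger propagator is the Fourier transform $\cF$, up to a constant, a dilation and two unimodular factors. Free solutions with data in $L^p(\rd)$ can therefore be restricted to curved hypersurfaces, as Fourier transforms can. Nicola \cite{nicola} discovered that this remains true for two large classes of Hamiltonians. He showed that their propagators $U$ have the \textit{restriction property}, which means that
\begin{equation}\label{eq rest}
\|\cF(\varphi Uf)\|_{L^p}\leq C_{\varphi,p}\|f\|_{L^p},\qquad f\in\cS(\rd),\quad \varphi\in C_c^\infty(\rd),\quad 1\leq p\leq2.
\end{equation}
If $\nu$ is a compactly supported positive Radon measure and $\varphi=1$ on its support, the identity $\varphi U=\cF^{-1}(\cF\varphi U)$ then transfers every bound $L^p(\rd)\to L^q(\rd,\nu)$, $1\leq p\leq 2$, from $\cF$ to $U$.

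The purpose of this note is to give a simpler proof of his theorems. The starting point is that the function in \eqref{eq rest} is already a slice of a short-time Fourier transform. Indeed, setting
\[
V_gu(x,\xi)=\int_{\rd}e^{-iy\cdot\xi}\,u(y)\,\overline{g(y-x)}\,dy,
\]
we have
\begin{equation}\label{eq slice}
\cF(\varphi u)(\xi)=V_gu(0,\xi)\qquad\text{for } g=\overline\varphi.
\end{equation}
To see why this helps, pretend that $|V_gu(t)|$ were exactly transported by the free classical flow $(y,\eta)\mapsto(y+t\eta,\eta)$. The modulus of \eqref{eq slice} would then be $|V_gf(-t\xi,\xi)|\leq\int|f(y)\varphi(y+t\xi)|\,dy$, and the right-hand side has integral $|t|^{-d}\|\varphi\|_{L^1}\|f\|_{L^1}$ in $\xi$. This is \eqref{eq rest} for $p=1$, and the case $p=2$ is Plancherel's theorem. We will prove that, for both classes of Hamiltonians, the error in the transport costs only a factor $e^{M|t|}$.

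\subsection{Smooth Hamiltonians}\label{sec smooth}
Write $z=(x,\xi)\in\rdd$. Let $a(t,z)$ be a real function on $\R\times\rdd$ such that
\begin{itemize}
\item[(i)] $a(\cdot,z)$ is continuous for each $z$;
\item[(ii)] $a(t,\cdot)$ is smooth for each $t$, and $\partial_z^\alpha a$ is bounded on $[-T,T]\times\rdd$ whenever $|\alpha|\geq2$ and $T>0$.
\end{itemize}
Let $U(t,s)$ be the propagator in $L^2(\rd)$ of the equation $i\partial_tu=a^w(t)u$, where $a^w$ is the Weyl quantization of $a$. Let $\chi_{t,s}(y,\eta)=(x^{t,s},\xi^{t,s})$ be the flow, from time $s$ to time $t$, of
\[
\dot z=J\nabla_za(t,z),\qquad J(x,\xi):=(\xi,-x),
\]
and put
\[
C(t,s)=\inf_{(y,\eta)\in\rdd}\Big|\det\frac{\partial x^{t,s}}{\partial\eta}(y,\eta)\Big|.
\]

\begin{theorem}[{\cite[Theorem 1.3]{nicola}}]\label{thm smooth}
Assume {\rm (i)} and {\rm (ii)}. Given $T>0$, $\varphi\in\cS(\rd)$ and $1\leq p\leq2$, there is $C_0>0$ such that
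\[
\|\cF(\varphi U(t,s)f)\|_{L^p}\leq C_0\,C(t,s)^{-(\frac2p-1)}\|f\|_{L^p}
\]
for all $f\in\cS(\rd)$ and all $t,s\in[-T,T]$ with $C(t,s)>0$. Thus $U(t,s)$ has the restriction property at these times.
\end{theorem}

\subsection{Nonsmooth Hamiltonians}\label{sec nonsmooth}
The second class consists of the time-independent symbols $a=a_2+a_1+a_0$ on $\rdd$ for which
\begin{itemize}
\item[(iii)] $a_2$ is a real quadratic form;
\item[(iv)] $a_1$ is real and smooth, and $\partial^\alpha a_1$ is bounded whenever $|\alpha|\geq1$;
\item[(v)] $a_0$ lies in the Sj\"ostrand class $M^{\infty,1}(\rdd)$, defined in \eqref{eq sjo}.
\end{itemize}
The term $a_0$ may be complex. Let $U(t)=e^{-ita^w}$, let $S_t$ be the linear Hamiltonian flow of $a_2$, and let $B_t$ be the upper right $d\times d$ block of $S_t$.

\begin{theorem}[{\cite[Theorem 1.5]{nicola}}]\label{thm nonsmooth}
Assume {\rm (iii)--(v)}. Given $T>0$, $\varphi\in\cS(\rd)$ and $1\leq p\leq2$, there is $C_0>0$ such that
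\[
\|\cF(\varphi U(t)f)\|_{L^p}\leq C_0\,|\det B_t|^{-(\frac2p-1)}\|f\|_{L^p}
\]
for all $f\in\cS(\rd)$ and all $t\in[-T,T]$ with $\det B_t\neq0$. Thus $U(t)$ has the restriction property at these times.
\end{theorem}

\subsection{Strategy of the proof}
The only earlier proof that we know is the one in \cite{nicola}. It starts from Tataru's almost diagonalization theorem for smooth Hamiltonians \cite{tataru}. That theorem is extended to the nonsmooth class, along the lines of \cite{CGNR}, by comparing two classical flows, composing almost diagonal operators and summing a Dyson series in Sj\"ostrand's algebra \cite{grochenig,sjostrand}. Almost diagonalization yields dispersive estimates in Wiener amalgam spaces, and the embedding and multiplication theorems for those spaces give \eqref{eq rest}.

Three choices allow us to bypass this chain.
\begin{itemize}
\item[(a)] \textit{The window is the cutoff.} By \eqref{eq slice}, no intermediate function space is needed, and the only interpolation is between $L^1$ and $L^2$.
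\item[(b)] \textit{In the nonsmooth case we follow the flow of $a_2$ alone.} Up to a real phase, $a_1$ and $a_0$ then belong to the same Taylor remainder that occurs in the smooth case (Section \ref{sec transport}). Theorem \ref{thm nonsmooth} needs no perturbation argument of its own.
\item[(c)] \textit{We estimate one norm of the solution}, instead of the phase-space kernel of the propagator. It is the $L^1_yL^\infty_\eta$ norm of $V_gu(t)$ in the initial coordinates $(y,\eta)$ of the flow (Section \ref{sec gronwall}). It stays bounded through caustics, so that the determinant enters only at the final time.
\end{itemize}

The technique of differentiating a wave packet transform along classical trajectories is not new. It is used by Tataru \cite{tataru} and by Marzuola, Metcalfe and Tataru \cite[Section 3]{MMT}, whose computation is the closest to our Section \ref{sec transport}; see \cite{CNR} for wave packet methods with symbols in modulation spaces. For $-\frac12\Delta+V$, Kato, Kobayashi and Ito \cite{KKI} combined it with Gronwall's inequality in modulation spaces, and mixed norms of the transform composed with the flow are estimated for short times in \cite{HKT,takizawa}. The idea that a term such as $a_1$ mainly changes the phase of a packet appears in \cite[Section 6]{BT}. Identity \eqref{eq wigner} is the one behind Gr\"ochenig's work \cite{grochenig}, and the last change of variables in Section \ref{sec proof} comes from \cite[Section 4]{nicola}. Our contribution is the shortcut (a)--(c), and all the computations just mentioned are carried out below. Apart from textbook material, we take for granted only the existence of the propagators in $L^2$, which the statements presuppose.

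\section{Notation and preliminaries}\label{sec notation}

\subsection{The short-time Fourier transform}
We set $\cF f(\xi)=\int e^{-iy\cdot\xi}f(y)\,dy$ and $\langle f_1,f_2\rangle=\int f_1\overline{f_2}$. For $z=(x,\xi)$ let $\pi(z)g(y)=e^{iy\cdot\xi}g(y-x)$, so that $V_gf(z)=\langle f,\pi(z)g\rangle$.

Fix $g\in\cS(\rd)$ with $\|g\|_{L^2}=(2\pi)^{-d/2}$. By Plancherel's theorem, $V_g:L^2(\rd)\to L^2(\rdd)$ preserves inner products. Since $|V_g(\pi(z)\psi)(w)|=|V_g\psi(w-z)|$, it follows that
\begin{equation}\label{eq parseval}
|\langle f,\pi(z)\psi\rangle|\leq\int_{\rdd}|V_g\psi(w-z)|\,|V_gf(w)|\,dw,\qquad f,\psi\in L^2(\rd).
\end{equation}

The class $M^{\infty,1}(\rdd)$ consists of the bounded functions $b$ on $\rdd$ such that
\begin{equation}\label{eq sjo}
\int_{\rdd}\sup_{z\in\rdd}|V_\Phi b(z,w)|\,dw<\infty
\end{equation}
for one, equivalently every, nonzero $\Phi\in\cS(\rdd)$; see \cite[Section 11.3]{grochenig_book}.

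\subsection{Weyl operators}
The operator $b^w$ is defined, for $\psi_1,\psi_2\in\cS(\rd)$, by
\[
\langle b^w\psi_1,\psi_2\rangle=(2\pi)^{-d}\int_{\rdd}b(y,\eta)\Big(\int_{\rd}e^{iv\cdot\eta}\psi_1(y-\tfrac v2)\overline{\psi_2(y+\tfrac v2)}\,dv\Big)dy\,d\eta.
\]
Its formal adjoint is $\overline b{}^{\,w}$, and a translation in $(y,\eta)$ shows that
\begin{equation}\label{eq cov}
b^w\pi(z)=\pi(z)\,b(z+\cdot)^w.
\end{equation}
Let $\Phi(y,\eta)=(2\pi)^{-d}\int e^{iv\cdot\eta}g(y-\frac v2)\overline{g(y+\frac v2)}\,dv$ be the Wigner function of $g$. It is a real, nonzero Schwartz function. In the definition of $b^w$ take $\psi_1=g$ and $\psi_2=\pi(w)g$, with $w=(x,\xi)$, and replace $v$ by $v+x$. The inner integral becomes
\[
(2\pi)^d\,e^{-ix\cdot\xi/2}\,e^{-i(y\cdot\xi-\eta\cdot x)}\,\Phi(y-\tfrac x2,\eta-\tfrac\xi2).
\]
Therefore
\begin{equation}\label{eq wigner}
|V_g(b^wg)(w)|=|V_\Phi b(w/2,Jw)|.
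\end{equation}

\subsection{A common setting}\label{sec setting}
We treat the two theorems together by writing $a=h+a_1+a_0$, where
\begin{itemize}
\item in the \textit{smooth case}, $h=a$, $a_1=a_0=0$ and $\chi_\tau=\chi_{\tau,s}$;
\item in the \textit{nonsmooth case}, $h=a_2$, $s=0$ and $\chi_\tau=S_\tau$.
\end{itemize}
All times belong to $[-T,T]$, and constants depend only on $d$, $T$, $g$ and the Hamiltonian.

In both cases $\chi_\tau$ is the Hamiltonian flow of $h$ starting at time $s$.\footnote{The $z$-derivatives of $h$ are jointly continuous in $(\tau,z)$. Indeed, by (ii) each of them is a uniform limit of difference quotients of a derivative of one order less. By (i) and induction they are continuous in $\tau$, and then by (ii) they are locally Lipschitz in $z$, uniformly in $\tau$.} Hence it is a smooth symplectic diffeomorphism, and it preserves Lebesgue measure. Since $h$ has bounded Hessian, $\chi_\tau$ and $\chi_\tau^{-1}$ are Lipschitz with a constant $L\geq1$ independent of $\tau$ and $s$.

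For $f\in L^2(\rd)$, let $u(\tau)$ be the solution with $u(s)=f$. All we use about it is that $u\in C([-T,T];L^2(\rd))$ and
\begin{equation}\label{eq weak}
\|u(\tau)\|_{L^2}\leq C\|f\|_{L^2},\qquad i\frac{d}{d\tau}\langle u(\tau),\psi\rangle=\langle u(\tau),\overline a^{\,w}(\tau)\psi\rangle\quad\text{for }\psi\in\cS(\rd).
\end{equation}
This is the $L^2$ well-posedness by which the propagators are defined. Under (i) and (ii) it is \cite[Proposition 7.1]{tataru}. This covers $a_2+a_1$, and $a_0^w$ is a bounded perturbation in $L^2$ \cite{sjostrand}.

\section{A transport inequality}\label{sec transport}

Define the remainder $r_{\tau,z}$ by
\begin{equation}\label{eq taylor}
\overline{a(\tau,z+\zeta)}=h(\tau,z)+a_1(z)+\nabla_z h(\tau,z)\cdot\zeta+r_{\tau,z}(\zeta).
\end{equation}

\begin{lemma}\label{lem rem}
There is $H\in L^1(\rdd)$ such that $|V_g(r_{\tau,z}^wg)|\leq H$ for all $\tau$ and $z$. In the smooth case one can take $H(w)=C(1+|w|)^{-2d-1}$.
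\end{lemma}

\begin{proof}
We have $r_{\tau,z}=q+\overline{a_0}(z+\cdot)$, where
\[
q(\zeta)=\big[h(\tau,z+\zeta)-h(\tau,z)-\nabla_z h(\tau,z)\cdot\zeta\big]+\big[a_1(z+\zeta)-a_1(z)\big].
\]
By Taylor's formula, $|\partial^\alpha q(\zeta)|\leq C_\alpha(1+|\zeta|)^2$ for every $\alpha$, uniformly in $\tau$ and $z$. Hence each derivative of $q\,\Phi(\cdot-w/2)$ has $L^1$ norm $O((1+|w|)^2)$. The Fourier transform of this product at the point $Jw$ is $V_\Phi q(w/2,Jw)$, so $2d+3$ integrations by parts give
\[
|V_\Phi q(w/2,Jw)|\leq C(1+|w|)^{-2d-1}.
\]
For $b=\overline{a_0}(z+\cdot)$ we have $|V_\Phi b(w/2,Jw)|=|V_\Phi a_0(z+w/2,-Jw)|$, because $\Phi$ is real. By \eqref{eq wigner} we can take
\[
H(w)=C(1+|w|)^{-2d-1}+\sup_{z'\in\rdd}|V_\Phi a_0(z',-Jw)|,
\]
which is integrable by \eqref{eq sjo}.
\end{proof}

We now read the solution along the flow, setting
\[
G(\tau,z)=|V_gu(\tau)(\chi_\tau(z))|.
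\]
Let $I_t$ be the interval with endpoints $s$ and $t$, and let $M=L^{2d}\|H\|_{L^1}$.

\begin{proposition}\label{pro transport}
There is a Borel function $K_\tau(\zeta)\geq0$ of $(\tau,\zeta)$, with $\|K_\tau\|_{L^1(\rdd)}\leq M$ for every $\tau$, such that
\begin{equation}\label{eq transport}
G(t,z)\leq G(s,z)+\int_{I_t}\int_{\rdd}K_\tau(\zeta)\,G(\tau,z+\zeta)\,d\zeta\,d\tau
\end{equation}
for all $t\in[-T,T]$ and $z\in\rdd$.
\end{proposition}

\begin{proof}
Fix $z$, and let $z_\tau=(x_\tau,\xi_\tau)=\chi_\tau(z)$ and $g_\tau=\pi(z_\tau)g$. The curve $\tau\mapsto g_\tau$ is $C^1$ with values in $\cS(\rd)$, and
\[
i\partial_\tau g_\tau=\pi(z_\tau)\big(-\dot\xi_\tau\cdot x_\tau-\dot\xi_\tau\cdot y-i\dot x_\tau\cdot\nabla_y\big)g.
\]
By Hamilton's equations, $-\dot\xi_\tau\cdot y-i\dot x_\tau\cdot\nabla_y$ is the Weyl quantization of the linear symbol $\zeta\mapsto\nabla_z h(\tau,z_\tau)\cdot\zeta$. Thus \eqref{eq cov} and \eqref{eq taylor} give
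\[
(\overline a^{\,w}-i\partial_\tau)g_\tau=\lambda(\tau)g_\tau+\pi(z_\tau)r_{\tau,z_\tau}^wg,
\]
where $\lambda(\tau)=h(\tau,z_\tau)+a_1(z_\tau)+\dot\xi_\tau\cdot x_\tau$ is real and continuous. By \eqref{eq weak}, the function $c(\tau)=\langle u(\tau),g_\tau\rangle$ satisfies
\[
ic'=\langle u,(\overline a^{\,w}-i\partial_\tau)g_\tau\rangle=\lambda c+\langle u,\pi(z_\tau)r_{\tau,z_\tau}^wg\rangle.
\]
The unimodular integrating factor $\exp(i\int_s^\tau\lambda)$ removes the term $\lambda c$. Since $|c(\tau)|=G(\tau,z)$, we obtain from \eqref{eq parseval} and Lemma \ref{lem rem} that
\[
G(t,z)\leq G(s,z)+\int_{I_t}\int_{\rdd}H(w-z_\tau)\,|V_gu(\tau)(w)|\,dw\,d\tau.
\]
The substitution $w=\chi_\tau(z+\zeta)$ preserves measure and turns the integrand into
\[
H\big(\chi_\tau(z+\zeta)-\chi_\tau(z)\big)\,G(\tau,z+\zeta).
\]
In the smooth case $H$ is radially decreasing and $|\chi_\tau(z+\zeta)-\chi_\tau(z)|\geq|\zeta|/L$, so the first factor is at most $K_\tau(\zeta):=H(\zeta/L)$. In the nonsmooth case the flow is linear, so the first factor equals $K_\tau(\zeta):=H(S_\tau\zeta)$. In both cases $\|K_\tau\|_{L^1}\leq M$.
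\end{proof}

\section{An \texorpdfstring{$L^1$}{L1} estimate along the flow}\label{sec gronwall}

The next estimate holds at all times, including the exceptional ones.

\begin{proposition}\label{pro gronwall}
Let $f\in L^1(\rd)\cap L^2(\rd)$ and $P(t,y)=\sup_{\eta\in\rd}G(t,y,\eta)$. Then
\[
\|P(t,\cdot)\|_{L^1}\leq e^{M|t-s|}\|P(s,\cdot)\|_{L^1}\leq e^{M|t-s|}\|g\|_{L^1}\|f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
The second inequality holds because
\[
P(s,y)=\sup_{\eta}|V_gf(y,\eta)|\leq\int_{\rd}|f(x)|\,|g(x-y)|\,dx.
\]
We do not yet know that $P(t,\cdot)$ is integrable, so for $R>0$ we consider
\[
E_R(t)=\sup_{y_0\in\rd}\int_{|y-y_0|<R}P(t,y)\,dy.
\]
Since $u\in C([-T,T];L^2)$, the function $G$ is bounded and continuous. Hence $P$ and (by Fatou's lemma) $E_R$ are bounded and lower semicontinuous, and in particular measurable. Taking the supremum over $\eta$ in \eqref{eq transport}, we get
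\[
P(t,y)\leq P(s,y)+\int_{I_t}\int_{\rdd}K_\tau(y',\eta')\,P(\tau,y+y')\,dy'\,d\eta'\,d\tau.
\]
Integration in $y$ over an arbitrary ball of radius $R$ yields
\[
E_R(t)\leq\|P(s,\cdot)\|_{L^1}+M\int_{I_t}E_R(\tau)\,d\tau.
\]
By Gronwall's inequality, $E_R(t)\leq e^{M|t-s|}\|P(s,\cdot)\|_{L^1}$. Now let $R\to\infty$.
\end{proof}

\section{Proof of the main results (Theorems \ref{thm smooth} and \ref{thm nonsmooth})}\label{sec proof}

We use Hadamard's global inverse function theorem \cite[Theorem 6.2.4]{krantz}: a smooth map $\rd\to\rd$ whose Jacobian matrix is everywhere invertible, with uniformly bounded inverse, is a diffeomorphism of $\rd$.

\begin{proof}[Proof of Theorems \ref{thm smooth} and \ref{thm nonsmooth}]
Let $\delta>0$ stand for $C(t,s)$ in the smooth case and for $|\det B_t|$ in the nonsmooth case. By homogeneity we may assume that $\|\varphi\|_{L^2}=(2\pi)^{-d/2}$. Choose $g=\overline\varphi$, and let $f\in L^1(\rd)\cap L^2(\rd)$.

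Write $\chi_t^{-1}(0,\xi)=(y(\xi),\eta(\xi))$. By \eqref{eq slice},
\[
|\cF(\varphi u(t))(\xi)|=G(t,y(\xi),\eta(\xi))\leq P(t,y(\xi)).
\]
If a symplectic matrix has upper right block $B$, its inverse has upper right block $-B^{\mathsf T}$. Applied to the differential of $\chi_t$, this gives $|\det(\partial y/\partial\xi)|\geq\delta$. The entries of $\partial y/\partial\xi$ are bounded by $L$, so its inverse is bounded by Cramer's rule. By Hadamard's theorem we may change variables from $\xi$ to $y$, and Proposition \ref{pro gronwall} gives
\[
\|\cF(\varphi u(t))\|_{L^1}\leq\delta^{-1}\|P(t,\cdot)\|_{L^1}\leq\delta^{-1}e^{2MT}\|\varphi\|_{L^1}\|f\|_{L^1}.
\]
On the other hand, by Plancherel's theorem and \eqref{eq weak},
\[
\|\cF(\varphi u(t))\|_{L^2}\leq C\|\varphi\|_{L^\infty}\|f\|_{L^2}.
\]
We have $\frac1p=\theta+\frac{1-\theta}{2}$ with $\theta=\frac2p-1$. The Riesz--Thorin theorem, applied to the linear map $f\mapsto\cF(\varphi u(t))$, therefore yields
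\[
\|\cF(\varphi u(t))\|_{L^p}\leq C_0\,\delta^{-(\frac2p-1)}\|f\|_{L^p},\qquad 1\leq p\leq2,
\]
with $C_0$ independent of $f$ and of $t,s\in[-T,T]$.
\end{proof}

\begin{remark}
The determinant was used only on the trajectories that are at $x=0$ at time $t$. Hence Theorem \ref{thm smooth} remains true if the infimum defining $C(t,s)$ is taken only over the points $(y,\eta)$ with $x^{t,s}(y,\eta)=0$.
\end{remark}

\begin{remark}
The same change of variables, with $(x,\xi)$ in place of $(0,\xi)$, gives
\[
\sup_{x\in\rd}\int_{\rd}|V_gu(t)(x,\xi)|\,d\xi\leq\delta^{-1}e^{M|t-s|}\int_{\rd}\sup_{\eta\in\rd}|V_gf(y,\eta)|\,dy.
\]
In the notation of \cite{nicola}, this is the endpoint dispersive estimate $W^{\infty,1}\to W^{1,\infty}$, for both classes of Hamiltonians.
\end{remark}

\end{document}
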